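# A short proof of the Auscher–Martell weighted estimates for elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher and Martell proved weighted $L^p$ bounds for the functional calculus, the Riesz transform and the square root of a complex elliptic operator. We derive these bounds, in their full ranges, directly from the unweighted $L^2$ theory. The proof consists of one Carleson estimate and the Cauchy–Schwarz inequality. Their square function, vector-valued and commutator estimates follow as corollaries.

## 1. Introduction

### The theorem

Let $L=-\operatorname{div}A\nabla$ on $\mathbb R^n$, where $A$ is bounded, measurable, complex and uniformly elliptic. Put $\vartheta=\sup|\arg\langle Lf,f\rangle|<\pi/2$ and $\Sigma_\mu=\{z\neq0:|\arg z|<\mu\}$. Fix $w\in A_\infty$, and put
$$r_w=\inf\{r:w\in A_r\},\qquad W_w(a,b)=\{p\in(a,b):w\in A_{p/a}\cap RH_{(b/p)'}\}.$$

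The ranges of exponents are defined by off-diagonal estimates for the semigroup [AM2], recalled in Section 2.

- $J=(p_-,p_+)$ is the interior of the maximal interval such that $e^{-zL}$ satisfies $L^p$–$L^q$ off-diagonal estimates for all $p\le q$ in it. The estimates are uniform in $|\arg z|\le\theta$, for each $\theta<\pi/2-\vartheta$.
- $K=(q_-,q_+)$ is defined in the same way from $\sqrt z\,\nabla e^{-zL}$.
- $J_w=(\hat p_-,\hat p_+)\supset W_w(p_-,p_+)$ and $K_w\supset W_w(q_-,q_+)$ are the corresponding open intervals for the measure $dw=w\,dx$.

As in [AM3], whenever $J_w$ or $K_w$ appears, the corresponding set $W_w$ is assumed nonempty. Besides these definitions we use only the inclusions $2\in K\subset J$ and $K_w\subset J_w$ from [AM2].

**Theorem** ([AM3, Theorems 4.2, 5.2, 6.2]).

**(a)** *If $p\in J_w$, $\vartheta<\mu<\pi$, and $\varphi$ is bounded and holomorphic on $\Sigma_\mu$, then*
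$$\|\varphi(L)f\|_{L^p(w)}\lesssim\|\varphi\|_\infty\|f\|_{L^p(w)}\qquad(f\in L^2).$$

**(b)** *If $p\in K_w$, then $\|\nabla L^{-1/2}f\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for $f\in L^2$.*

**(c)** *If $\max\big\{r_w,\frac{nr_w\hat p_-}{nr_w+\hat p_-}\big\}<p<\hat p_+$, then $\|L^{1/2}f\|_{L^p(w)}\lesssim\|\nabla f\|_{L^p(w)}$ for Schwartz functions $f$.*

In (a) and (b) we allow $\mathbb C^N$-valued $f$ and matrix-valued $\varphi$, measured in the Euclidean and operator norms. The constants do not depend on the sizes of the vectors and matrices.

### Earlier proofs

The proof in [AM3] rests on two extrapolation theorems. One is a weak-type criterion going back to Blunck and Kunstmann [BK]. The other comes from a weighted two-parameter good-$\lambda$ inequality [AM1]. The proof starts from Auscher's unweighted $L^p$ theory [A], which is itself obtained from two such extrapolations. It then extrapolates three more times for each operator: into $W_w$, above it, and below it. Part (c) also needs a weighted Calderón–Zygmund decomposition for Sobolev functions. Later work on degenerate operators [CMR, Z] follows the same scheme, and I know of no simpler proof for the full ranges.

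Bernicot, Frey and Petermichl [BFP] proved (a) and (b) by sparse domination, with sharp dependence on the weight; see [BBR] for square functions. Their argument needs a Cotlar-type inequality and a weak-type bound for a maximal truncation. It covers the subintervals $W_w$.

### What is new

The proof below goes from $L^2(dx)$ to $L^p(w)$ in one step, which is the same for all $p$ and all three operators.

1. Conservation of mass forces $w\in A_p$ for every $p\in J_w$ (Lemma 1). This makes duality available on the whole range, which it was not in [AM3].
2. Each operator is written as a pairing of two functions on the upper half-space. Both satisfy a Carleson estimate above the set where a maximal function is small (Lemma 3).
3. Cauchy–Schwarz bounds the pairing by the integral of the product of the two maximal functions (Lemma 2).

We use neither extrapolation theorem, no good-$\lambda$ inequality, no sparse iteration, and no unweighted $L^p$ bound for the three operators. We need no off-diagonal estimate involving $\varphi(L)$ or $L^{\pm1/2}$. The only decomposition of $f$ is a finite Whitney partition, and all its pieces are estimated in $L^2(dx)$.

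Lemma 1 also shows that the extra condition $p>r_w$ in [AM3, Corollary 6.4 and Section 8] is automatic. For real coefficients, the necessity of $A_p$ was observed in [AM2], using positivity of the kernel. We do not treat the weak-type endpoint remarks of [AM3], or sharp dependence on $w$.

Several ingredients are borrowed. Lemma 2 is a variant of tent space duality [CMS] and of the outer Hölder inequality [DT]. Smoothing each piece at its own scale and summing by Kolmogorov's inequality comes from [DM, BK, HM, A]. Reducing a functional calculus to a bilinear estimate is an idea of [CDMY].

### Facts used

We use classical real analysis: basic properties of weights, the maximal theorems, and the Marcinkiewicz–Zygmund theorem [GR]. We also use the following unweighted $L^2$ facts, for both $L$ and $L^*$.

**(F1)** [Mc] $L$ has a bounded holomorphic calculus on $L^2$ on each $\Sigma_\mu$, $\mu>\vartheta$. Bounded pointwise convergence of symbols gives strong convergence of operators. If $|\psi(\lambda)|\lesssim\min(|\lambda|^\delta,|\lambda|^{-\delta})$ for some $\delta>0$, then $\int_0^\infty\|\psi(t^2L)f\|_2^2\frac{dt}t\lesssim\|f\|_2^2$.

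**(F2)** [AHLMT] $\|L^{1/2}f\|_2\simeq\|\nabla f\|_2$ for $f\in H^1$.

**(F3)** [A] $e^{-zL}$, $zLe^{-zL}$ and $\sqrt z\,\nabla e^{-zL}$ satisfy $L^2$–$L^2$ off-diagonal estimates. In particular they act on bounded functions, by summation over a grid of cubes.

**(F4)** [A] $e^{-zL}1=1$; this passes from real to complex $z$ by analyticity. Hence $Le^{-zL}1=0$ and $\nabla e^{-zL}1=0$. Dually, $\int e^{-zL}f=\int f$ and $\int e^{-zL}\operatorname{div}f=0$ for compactly supported $f\in L^2$.

## 2. Estimates at one scale

Cubes have sides parallel to the axes, $\ell(B)$ is the side length of $B$, and $f_B$ is the Lebesgue mean of $f$ on $B$. The distance $d$ is taken in the sup norm. Let $\mathcal D_t$ be the grid of dyadic cubes $R$ with $t\le\ell(R)<2t$. Throughout, $|\zeta|=1$ and $|\arg\zeta|\le\theta<\pi/2-\vartheta$. Constants may depend on $\theta$ but not on $\zeta$.

For a pair $X=(p,v)$ with $1<p<\infty$ and $v\in A_\infty$, put
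$$\langle f\rangle_{X,B}=\Big(\frac1{v(B)}\int_B|f|^p\,dv\Big)^{1/p},\qquad M_Xf(x)=\sup_{B\ni x}\langle f\rangle_{X,B},$$
where the supremum is over cubes. Write $\mathbf 2=(2,1)$, and let $M$ be the Hardy–Littlewood maximal operator.

For a family of bounded operators on $L^2$, we write $T_t:X\to Y$ if
$$\langle T_t(1_Rf)\rangle_{Y,R'}\lesssim e^{-c\,d(R,R')/t}\langle f\rangle_{X,R}\qquad(t>0,\ R,R'\in\mathcal D_t,\ f\in L^2).\tag{1}$$

The $L^p(v)$–$L^q(v)$ off-diagonal estimates of [AM2, AM3] include the following statement. If $f$ is supported in a ball $B$ of radius comparable to $t=|z|^{1/2}$, then
$$\Big(\frac1{v(2^{j+1}B)}\int_{C_j}|T_tf|^q\,dv\Big)^{1/q}\lesssim e^{-c4^j}\Big(\frac1{v(B)}\int_B|f|^p\,dv\Big)^{1/p},$$
where $C_1=4B$ and $C_j=2^{j+1}B\setminus2^jB$ for $j\ge2$. Take $B$ circumscribed about $R$ and use doubling. This gives $T_t:(p,v)\to(q,v)$. By Jensen's inequality, the conclusion holds for any two exponents of the relevant interval, in either order.

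Property (1) obeys three elementary rules.

- It is stable under replacing $t$ by a fixed multiple, by doubling. It is stable under composition, by summing over the intermediate cube.
- It extends to $\mathbb C^N$-valued functions, uniformly in $N$, by Marcinkiewicz–Zygmund.
- Let $Y=(q,w)$ with $w\in A_q$, and put $Y'=(q',w^{1-q'})$. Then
$$T_t:\mathbf 2\to Y\quad\Longrightarrow\quad T_t^*:Y'\to\mathbf 2.\tag{2}$$
 Indeed, Hölder's inequality and the $A_q$ condition give $\int_R|ug|\lesssim|R|\,\langle u\rangle_{Y,R}\langle g\rangle_{Y',R}$.

**Lemma 1.** *If $p\in J_w$, then*
$$e^{-t^2\zeta L}:(p,w)\to\mathbf 2,\qquad e^{-t^2\zeta L}:\mathbf 2\to(p,w),\qquad w\in A_p.$$
*If $p\in K_w$, then also $t\nabla e^{-t^2L}:\mathbf 2\to(p,w)$.*

*Proof.* Take $r\in W_w(p_-,p_+)$. By openness of the weight classes, there are $p_-<p_1<r<q_1<p_+$ with $w\in A_{r/p_1}\cap RH_{(q_1/r)'}$. By Hölder's inequality,
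$$\langle f\rangle_{(p_1,1),B}\lesssim\langle f\rangle_{(r,w),B}\lesssim\langle f\rangle_{(q_1,1),B}.$$
The first two claims follow from the chains
$$(p,w)\to(r,w)\subset(p_1,1)\to\mathbf 2,\qquad \mathbf 2\to(q_1,1)\subset(r,w)\to(p,w).$$
Here each arrow is $e^{-t^2\zeta L/2}$, and each inclusion is one of the two inequalities just stated. For the gradient, compose the second claim with $t\nabla e^{-t^2L}:(p,w)\to(p,w)$ and rescale $t$.

Now let $R$ be dyadic and $t=\ell(R)$. By (F4) and the first claim,
$$\int_R|f|=\int e^{-t^2L}(1_R|f|)\le\sum_{R'\in\mathcal D_t}|R'|\,\big\langle e^{-t^2L}(1_R|f|)\big\rangle_{\mathbf 2,R'}\lesssim|R|\,\langle f\rangle_{(p,w),R}.$$
By doubling, the resulting inequality extends to all cubes. Taking $f=(w+\delta)^{1-p'}$ and letting $\delta\to0$ gives the $A_p$ condition. ∎

## 3. Two lemmas

For a dyadic cube $R$, let $R^+=R\times(\ell(R)/2,\ell(R)]$. Let $F=F_t(x)$ be a function on $\mathbb R^n\times(0,\infty)$, and let $a\ge0$ be a function on $\mathbb R^n$. We write $F\prec a$ if
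$$\sum_{\substack{R\subset Q\text{ dyadic}\\ \inf_Ra<\lambda}}\ \iint_{R^+}|F|^2\,\frac{dx\,dt}t\lesssim\lambda^2|Q|\qquad\text{for all dyadic }Q\text{ and all }\lambda>0.\tag{3}$$

**Lemma 2.** *If $F\prec a$ and $G\prec b$, where $a,b$ are measurable and finite a.e., then*
$$\iint|F||G|\,\frac{dx\,dt}t\lesssim\int ab\,dx.$$

*Proof.* Assume that the right side is finite. By (3), cubes with $\inf_Ra=0$ or $\inf_Rb=0$ contribute nothing. Sort the others into the classes
$$\mathcal C_{ij}=\{R:\ 2^{i-1}\le\inf_Ra<2^i,\ \ 2^{j-1}\le\inf_Rb<2^j\},\qquad i,j\in\mathbb Z.$$
The cubes of $\mathcal C_{ij}$ lie in $U_{ij}=\{a\ge2^{i-1},\ b\ge2^{j-1}\}$, which has finite measure. Apply Cauchy–Schwarz and (3) within each maximal cube of $\mathcal C_{ij}$. This gives
$$\sum_{R\in\mathcal C_{ij}}\iint_{R^+}|F||G|\,\frac{dx\,dt}t\lesssim2^{i+j}|U_{ij}|.$$
Finally, $\sum_{i,j}2^{i+j}1_{U_{ij}}\le16\,ab$. ∎

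Let $H$ be $\zeta L$ or $\zeta L^*$, and put
$$P_t=e^{-t^2H},\qquad\Theta_t=\Theta_t^H=t^2He^{-t^2H}.$$
For part (c) of the theorem we also need Calderón's maximal function
$$\mathcal N_Xf(x)=\sup_{B\ni x}\ell(B)^{-1}\langle f-f(x)\rangle_{X,B}.$$

**Lemma 3.**

(i) *If $P_t:X\to\mathbf 2$, then $\Theta_tf\prec M_Xf$ for $f\in L^2$.*

(ii) *If $tP_t\operatorname{div}:X\to\mathbf 2$, then $t\,\Theta_t\operatorname{div}f\prec M_Xf$ for vector fields $f\in L^2$.*

(iii) *If $P_t:X\to\mathbf 2$, then $t^{-1}\Theta_tf\prec\mathcal N_Xf$ for scalar Schwartz functions $f$.*

*Proof.* Put $(s,D)=(0,I)$, $(-1,\operatorname{div})$, $(1,I)$ in the three cases. The function to be estimated is $t^{-s}\Theta_tDf$. By (F1) and (F2),
$$\int_0^\infty\|t^{-s}\Theta_tu\|_2^2\,\frac{dt}t\lesssim\|H^{s/2}u\|_2^2\simeq\|u\|_{\dot H^s}^2.\tag{4}$$
Here $\|u\|_{\dot H^0}=\|u\|_2$, $\|u\|_{\dot H^1}=\|\nabla u\|_2$, and $\dot H^{-1}$ is the dual of $\dot H^1$. For $s=-1$ we used the dual of (F2) for $H^*$.

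By homogeneity, take $\lambda=1$ in (3). Fix $Q$ and a finite nonempty family $\mathcal R$ of cubes occurring in the sum. In each of them choose a point where the maximal function is less than $1$. Let $E\subset Q$ be the finite set of these points.

Let $\Omega_t$ be the union of the cubes in $\mathcal R\cap\mathcal D_t$. It is empty unless $\varepsilon<t\le\ell(Q)$, where $2\varepsilon$ is the smallest side length in $\mathcal R$. We must prove
$$\int_0^\infty\|t^{-s}\Theta_tDf\|_{L^2(\Omega_t)}^2\,\frac{dt}t\lesssim|Q|.\tag{5}$$

**Step 1: using the hypothesis.** In cases (i) and (ii), put $h=f$. Then $\langle h\rangle_{X,B}\le1$ for every cube $B$ meeting $E$.

In case (iii) we first subtract a Lipschitz function. For $x,y\in E$, averaging over a cube of side $2d(x,y)$ containing both points gives $|f(x)-f(y)|\le4d(x,y)$. Fix $x_0\in E$. By Lipschitz extension, there is a function $\gamma$ with $|\nabla\gamma|\lesssim1$ that equals $f-f(x_0)$ on $E$ and vanishes outside $3Q$. Put $h=f-f(x_0)-\gamma$. For each $x\in E$ we have $h=(f-f(x))-(\gamma-\gamma(x))$. Hence $\langle h\rangle_{X,B}\lesssim\ell(B)$ for every cube $B$ meeting $E$. Since $\Theta_t1=0$ and $\|\nabla\gamma\|_2^2\lesssim|Q|$, (4) allows us to replace $f$ by $h$ in (5).

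Each $R\in\mathcal D_t$ lies in a cube of side $\lesssim t+d(R,E)$ that meets $E$. So in all three cases, doubling and the hypothesis give, for some fixed $k$,
$$\|t^{-s}T_tD(1_Rh)\|_{L^2(R')}\lesssim|R|^{1/2}\Big(1+\frac{d(R,E)}t\Big)^ke^{-c\,d(R,R')/t}\qquad(R,R'\in\mathcal D_t),\tag{6}$$
with $T_t=P_{t/\sqrt2}$. By composition with (F3), the same holds for $T_t=P_t$, $\Theta_t$ and $t\nabla P_t$. The pair $X$ plays no further role.

**Step 2: the partition.** Start with the $3^n$ dyadic cubes of side $\ell(Q)$ that make up $3Q$. Bisect repeatedly, stopping at a cube $S$ as soon as $3S\cap E=\emptyset$ or $\ell(S)=\varepsilon$. This gives a finite partition of $3Q$. The triple of the parent of each $S$ meets $E$. Thus
$$d(S,E)\le3\ell(S)\ \text{ always},\qquad d(S,E)\ge\ell(S)\ \text{ if }\ell(S)>\varepsilon.\tag{7}$$

Let $V_r$ be the union of the cubes $S$ of side $r$. Put $h_r=1_{V_r}h$ and $h_\infty=1_{(3Q)^c}h$. Then
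$$Dh=u+\sum_r(I-P_r)Dh_r+Dh_\infty,\qquad\text{where}\quad u=\sum_Su_S,\quad u_S=P_{\ell(S)}D(1_Sh).$$

**Step 3: the term $u$.** Let $\phi$ be a test function, $r=\ell(S)$ and $R'\in\mathcal D_r$. Take a cube $B\supset S\cup R'$ of side $\lesssim r+d(S,R')$. Then
$$\|\phi\|_{L^2(R')}\le|B|^{1/2}\inf_SM_{\mathbf 2}\phi,$$
and by Poincaré's inequality
$$\|\phi-\phi_S\|_{L^2(R')}\le2\|\phi-\phi_B\|_{L^2(B)}\lesssim\ell(B)|B|^{1/2}\inf_SM_{\mathbf 2}\nabla\phi.$$
Use (6) with $t=r$ and $R=S$; by (7), its polynomial factor is bounded. Summing over $R'$ gives
$$\begin{aligned}
\text{(i)}\quad&|\langle u_S,\phi\rangle|\lesssim\int_SM_{\mathbf 2}\phi,\\
\text{(ii)}\quad&|\langle u_S,\phi\rangle|=|\langle u_S,\phi-\phi_S\rangle|\lesssim\int_SM_{\mathbf 2}\nabla\phi,\\
\text{(iii)}\quad&|\langle\nabla u_S,\phi\rangle|\lesssim\int_SM_{\mathbf 2}\phi.
\end{aligned}$$
In (ii) we used $\int u_S=0$, from (F4).

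Now sum over $S$, and apply Kolmogorov's inequality $\int_{3Q}M_{\mathbf 2}\phi\lesssim|Q|^{1/2}\|\phi\|_2$. In each case we get $\|u\|_{\dot H^s}\lesssim|Q|^{1/2}$. By (4), the term $u$ contributes $O(|Q|)$ to (5).

**Step 4: the other terms.** Let $\varepsilon<t\le\ell(Q)$, $R\in\mathcal D_t$ and $R'\in\mathcal R\cap\mathcal D_t$. Since $R'$ meets $E$, we have $d(R,E)\le d(R,R')+2t$. So, with a smaller $c$, (6) gives
$$\|t^{-s}\Theta_tD(1_Rh)\|_{L^2(R')}\lesssim|R|^{1/2}e^{-c\,d(R,E)/t}\,e^{-c\,d(R,R')/t}.\tag{8}$$
Sum over $R\subset(3Q)^c$, where $d(R,E)\ge\ell(Q)$. Then square and sum over $R'$. We get
$$\|t^{-s}\Theta_tDh_\infty\|_{L^2(\Omega_t)}\lesssim e^{-c\,\ell(Q)/t}|Q|^{1/2}.$$
Hence $h_\infty$ contributes $O(|Q|)$ to (5).

For the remaining terms we claim that
$$\|t^{-s}\Theta_t(I-P_r)Dh_r\|_{L^2(\Omega_t)}\lesssim\min(t/r,\,r/t)\,|V_r|^{1/2}.\tag{9}$$
Put $v_r=e^{-r^2H/2}Dh_r$. By (6), (7) and Young's inequality on the grid $\mathcal D_r$, we have $\|v_r\|_2\lesssim r^s|V_r|^{1/2}$. By (F1), $\|H^je^{-\tau H}\|_{2\to2}\lesssim\tau^{-j}$.

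If $t\ge r$, then
$$t^{-s}\Theta_t(I-P_r)Dh_r=t^{2-s}\int_0^{r^2}H^2e^{-(t^2+\tau-r^2/2)H}v_r\,d\tau,$$
which has $L^2$ norm $\lesssim(r/t)^{2+s}|V_r|^{1/2}$.

If $t<r$, we treat $P_r$ and $I$ separately. The function
$$t^{-s}\Theta_tP_rDh_r=t^{2-s}He^{-(t^2+r^2/2)H}v_r$$
has $L^2$ norm $\lesssim(t/r)^{2-s}|V_r|^{1/2}$. Also $r>\varepsilon$, so by (7) the set $V_r$ is a union of cubes $R\in\mathcal D_t$ with $d(R,E)\ge r$. Thus (8) and Young's inequality give
$$\|t^{-s}\Theta_tDh_r\|_{L^2(\Omega_t)}\lesssim e^{-cr/t}|V_r|^{1/2}.$$

Since $|s|\le1$, this proves (9). As $r$ runs over powers of $2$, Cauchy–Schwarz gives
$$\int_0^\infty\Big(\sum_r\min(t/r,\,r/t)\,|V_r|^{1/2}\Big)^2\frac{dt}t\lesssim\sum_r|V_r|=3^n|Q|.$$
This proves (5). ∎

## 4. Proof of the theorem

In all three parts $w\in A_p$: by Lemma 1 in (a) and (b), and by assumption in (c). Put $\sigma=w^{1-p'}\in A_{p'}$. We will choose exponents $1<p_0<p<q$, and put $X=(p_0,w)$ and $Y=(q,w)$.

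Hölder's inequality gives $|B|\le w(B)^{1/q}\big(\int_Bw^{1-q'}\big)^{1/q'}$. Therefore $\langle g\rangle_{Y',B}\le\frac{w(B)}{|B|}\langle g/w\rangle_{(q',w),B}$, and so
$$M_{Y'}g\le M\big(w\,M_{(q',w)}(g/w)\big).\tag{10}$$
The operators $M_X$, $M_{(q',w)}$ and $M$ are bounded on $L^p(w)$, $L^{p'}(w)$ and $L^{p'}(\sigma)$ respectively. Multiplication by $w$ is an isometry from $L^{p'}(w)$ onto $L^{p'}(\sigma)$. Hence
$$\int M_Xf\;M_{Y'}g\,dx\le\|M_Xf\|_{L^p(w)}\|M_{Y'}g\|_{L^{p'}(\sigma)}\lesssim\|f\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}.\tag{11}$$

Let $T$ be the operator in question. We may assume that the right side of the desired estimate is finite. By duality and (11), it suffices to prove
$$|\langle Tf,g\rangle|\lesssim\int M_Xf\;M_{Y'}g\,dx\tag{12}$$
for bounded, compactly supported $g$. In (c), $M_Xf$ is to be replaced by $M_X\nabla f$.

### (a) The functional calculus

Choose $p_0,q\in J_w$. By Lemma 1, (2) and Lemma 3(i), we have $\Theta_t^{\zeta L}f\prec M_Xf$ and $\Theta_t^{\bar\zeta L^*}g\prec M_{Y'}g$. Lemma 2 gives
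$$\iint|\Theta_t^{\zeta L}f|\,|\Theta_t^{\bar\zeta L^*}g|\,\frac{dx\,dt}t\lesssim\int M_Xf\;M_{Y'}g\,dx.\tag{13}$$
It remains to write $\varphi(L)$ as an average of such pairings.

Let $\|\varphi\|_\infty=1$. Choose $\vartheta<\nu<\min(\mu,\pi/2)$ and $\pi/2-\nu<\theta<\pi/2-\vartheta$. Let $\Gamma$ consist of the two rays $\arg z=\pm\theta$. All rays are oriented outwards. Let $\tau>0$, and let $\lambda$ lie in a fixed sector of half-angle strictly between $\vartheta$ and $\pi/2-\theta$. Cauchy's formula and the identity $(\tau\lambda-\xi)^{-1}=\int_{\arg z=\pm\theta}e^{z\xi-\tau z\lambda}\,dz$ give
$$\varphi(\lambda)e^{-\tau\lambda}=\sum_\pm\frac{\pm1}{2\pi i}\int_{\arg\xi=\pm\nu}\frac{\varphi(\xi/\tau)e^{-\xi}}{\tau\lambda-\xi}\,d\xi=\int_\Gamma m(\tau,z)e^{-\tau z\lambda}\,dz,$$
where
$$m(\tau,z)=\frac{\pm1}{2\pi i}\int_{\arg\xi=\pm\nu}\varphi(\xi/\tau)e^{(z-1)\xi}\,d\xi\qquad(\arg z=\pm\theta).$$
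Since $\operatorname{Re}(z\xi)\le0$, we have $|m|\lesssim1$.

Multiply by $(\tau\lambda)^2e^{-\tau\lambda}$. The integrand on $\Gamma$ is then $O(|1+z|^{-2})$ uniformly in $\lambda$, so by (F1) we may substitute $L$ for $\lambda$. Since $4\int_0^\infty(\tau L)^2e^{-2\tau L}\frac{d\tau}\tau=I$ strongly on $L^2$,
$$|\langle\varphi(L)f,g\rangle|\le4\int_\Gamma\int_0^\infty\big|\big\langle m(\tau,z)(\tau L)^2e^{-\tau(1+z)L}f,\,g\big\rangle\big|\,\frac{d\tau}\tau\,|dz|.$$
For fixed $z$, put $\zeta=(1+z)/|1+z|$ and $2t^2=\tau|1+z|$. Then $|\arg\zeta|\le\theta$ and
$$(\tau L)^2e^{-\tau(1+z)L}=4(1+z)^{-2}\big(\Theta_t^{\zeta L}\big)^2.$$
Move one factor $\Theta_t^{\zeta L}$ onto $g$ and apply (13). Since $\int_\Gamma|1+z|^{-2}|dz|<\infty$, we obtain (12). ∎

### (b) The Riesz transform

Choose $p_0,q\in K_w$. By (F1) and (F2), $\nabla L^{-1/2}f=c\int_0^\infty t\nabla(\Theta_t^L)^2f\,\frac{dt}t$ in $L^2$. Hence
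$$\langle\nabla L^{-1/2}f,g\rangle=-c\int_0^\infty\big\langle\Theta_t^Lf,\ t\,\Theta_t^{L^*}\operatorname{div}g\big\rangle\,\frac{dt}t.$$
As before, $\Theta_t^Lf\prec M_Xf$. Lemma 1 and (2) give $te^{-t^2L^*}\operatorname{div}:Y'\to\mathbf 2$. So $t\,\Theta_t^{L^*}\operatorname{div}g\prec M_{Y'}g$ by Lemma 3(ii). Lemma 2 gives (12). ∎

### (c) The reverse inequality

Choose $q\in J_w$ with $q>p$. By assumption, $1/p-1/\hat p_-<1/(nr_w)$. So there are $p_0\in(r_w,p)$, $r>r_w$ and $\rho\in J_w$ with
$$nr\,(1/p_0-1/\rho)<1.$$
Replacing $\rho$ by $\max(\rho,p_0)$, which is still in $J_w$, we may assume $\rho\ge p_0$. Put $Z=(\rho,w)$. By (F1),
$$\langle L^{1/2}f,g\rangle=c\int_0^\infty\big\langle t^{-1}\Theta_t^Lf,\ \Theta_t^{L^*}g\big\rangle\,\frac{dt}t.$$
As before, $\Theta_t^{L^*}g\prec M_{Y'}g$. By Lemmas 1 and 3(iii), $t^{-1}\Theta_t^Lf\prec\mathcal N_Zf$. So Lemma 2 finishes the proof once we know that
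$$\mathcal N_Zf\lesssim M_X\nabla f.$$

This is the weighted Sobolev–Poincaré inequality, which we prove by Hedberg's argument [He]. Fix a cube $B$ and put $\alpha=\langle\nabla f\rangle_{X,B}$. For $y\in B$, let $B_j$ be the cube containing $y$ after $j$ bisections of $B$. Let $\alpha_j$ be the Lebesgue mean of $|\nabla f|$ on $B_j$. Since $w\in A_{p_0}\cap A_r$,
$$\alpha_j\le M(1_B\nabla f)(y),\qquad\alpha_j\lesssim\langle\nabla f\rangle_{X,B_j}\lesssim2^{jnr/p_0}\alpha.$$
Telescope the means $f_{B_j}$ using Poincaré's inequality, and take a geometric mean of these two bounds. By the choice of exponents,
$$|f(y)-f_B|\lesssim\ell(B)\sum_{j\ge0}2^{-j}\alpha_j\lesssim\ell(B)\,M(1_B\nabla f)(y)^{p_0/\rho}\,\alpha^{1-p_0/\rho}.$$
As $M$ is bounded on $L^{p_0}(w)$, it follows that $\langle f-f_B\rangle_{Z,B}\lesssim\ell(B)\alpha$. At a point $y=x\in B$, the same telescoping sum gives $|f(x)-f_B|\lesssim\ell(B)M_X\nabla f(x)$. Together these prove the claim. ∎

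## 5. Square functions, vector-valued estimates and commutators

Put $\psi(\lambda)=\lambda^{1/2}e^{-\lambda}$ and
$$g_Lf=\Big(\int_0^\infty|\psi(tL)f|^2\,\frac{dt}t\Big)^{1/2},\qquad G_Lf=\Big(\int_0^\infty|\nabla e^{-tL}f|^2\,dt\Big)^{1/2}.$$

**Corollary** ([AM3, Sections 7–9]).

1. *Let $f\in L^2$. Then $\|g_Lf\|_{L^p(w)}\simeq\|f\|_{L^p(w)}$ for $p\in J_w$, and $\|G_Lf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for $p\in K_w$. The reverse bound for $G_L$ holds for all $p\in(r_w,\infty)$.*
2. *If $p\in J_w$ and $|\arg z_k|\le\theta<\pi/2-\vartheta$, then $(f_k)\mapsto(e^{-z_kL}f_k)$ is bounded on $L^p(w;\ell^2)$, uniformly in $(z_k)$.*
3. *Let $T$ be $\varphi(L)$ or $g_L$ with $p,r\in J_w$, or let $T$ be $\nabla L^{-1/2}$ or $G_L$ with $p,r\in K_w$. Then $T$ is bounded on $L^p(w;\ell^r)$.*
4. *For the same $T$ and $p$, and $b\in\mathrm{BMO}$, the commutators $T_b^kf(x)=T\big((b(x)-b)^kf\big)(x)$ satisfy $\|T_b^kf\|_{L^p(w)}\lesssim\|b\|_{\mathrm{BMO}}^k\|f\|_{L^p(w)}$ for $f\in L^\infty_c$.*

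*Proof.* **1.** Let $(e_k)$ be a real orthonormal basis of $L^2((0,\infty),dt/t)$ consisting of compactly supported functions. Put $\varphi_k(\lambda)=\int\psi(t\lambda)e_k(t)\frac{dt}t$. On $\Sigma_\mu$, with $\vartheta<\mu<\pi/2$, Parseval's identity gives $\sum|\varphi_k|^2\lesssim1$ and $\sum\varphi_k^2=\frac12$. It also gives
$$g_Lf=\lim_N|\Phi_N(L)f|,\qquad G_Lf=\lim_N|\nabla L^{-1/2}\Phi_N(L)f|,\tag{14}$$
where $\Phi_N$ is the column $(\varphi_1,\dots,\varphi_N)$ and the limits are increasing. The upper bounds follow from (a) and (b).

Applying (a) to the row $(\varphi_1,\dots,\varphi_N)$ gives
$$\Big\|\sum_{k\le N}\varphi_k(L)^2f\Big\|_{L^p(w)}\lesssim\|g_Lf\|_{L^p(w)}.$$
The sum tends to $f/2$ in $L^2$, so Fatou's lemma gives the lower bound for $g_L$.

For the lower bound for $G_L$ we argue as in [AM3]. Differentiating $\langle e^{-tL}f,e^{t\Delta}g\rangle$ in $t$ gives $|\langle f,g\rangle|\lesssim\int G_Lf\,G_{-\Delta}g$. Since $p'\in W_\sigma(1,\infty)$, the upper bound just proved shows that $G_{-\Delta}$ is bounded on $L^{p'}(\sigma)$. Duality concludes.

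**2.** Apply (a) to the diagonal matrices with entries $e^{-z_k\lambda}$, taking $\mu=\pi/2-\theta$.

**3.** By (14), it suffices to treat the operators in (a) and (b). Choose $p_0<\min(p,r)$ and $q>\max(p,r)$ in the relevant interval. Sum (12) over pairs $(f_k,g_k)$, and use (10) and Hölder's inequality. Then apply the Fefferman–Stein vector-valued maximal inequality for the doubling measure $dw$, and its $A_{p'}$-weighted form [AJ] for $M$.

**4.** We use the conjugation argument of [CRW]. Let $\|b\|_{\mathrm{BMO}}=1$ and $\beta=\operatorname{Re}(zb)$. By the John–Nirenberg and reverse Hölder inequalities, there is $\delta>0$ such that, uniformly for $|z|\le\delta$,
$$e^{p\beta}\in A_{p/p_0}(dw),\qquad e^{-p'\beta}\in A_{p'/q'}(dw),\qquad e^{-p'\beta}\sigma\in A_{p'}.$$
By (10), inequality (11) therefore holds with the same $X,Y$ and with the weights $e^{p\beta}w$ and $e^{-p'\beta}\sigma$ in the norms.

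Let $T$ be an operator from (a) or (b), or a composition of the two. By (12), $e^{zb}Te^{-zb}$ is bounded on $L^p(w)$, uniformly for $|z|\le\delta$. For bounded $b$, its $k$-th derivative at $z=0$ is $T_b^k$, so Cauchy's estimate proves the claim.

For general $b$, let $b_m$ be obtained by truncating its real and imaginary parts at height $m$. Then $b_m^jf\to b^jf$ in $L^2$ for each $j$, so Fatou's lemma applies along a subsequence. Finally, (14) gives the claim for $g_L$ and $G_L$. ∎
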